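\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\def\C{{\mathbb C}}
\def\Pk{{\mathbb P}}
\def\Ok{{\mathcal O}}
\def\Ak{{\mathcal A}}
\def\Bk{{\mathcal B}}
\def\J{{\mathcal J}}
\def\w{\wedge}
\def\dbar{\bar\partial}
\def\z{\zeta}
\def\vp{\varphi}
\def\ep{\epsilon}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Id}{Id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[A short proof of the division formula]{A short proof of the division
formula on projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Andersson--Nilsson division formula on a singular
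projective variety, and of their explicit global Brian\c con--Skoda--Huneke
theorem. The formula comes from one integration by parts against a Gaussian
and a telescoping sum. The variety need not be irreducible, and the degree
bound is slightly improved.
\end{abstract}

\maketitle

\section{Introduction}

In this note we give a short proof of the division formula of Andersson and
Nilsson, \cite{AN}, on a reduced algebraic variety $V\subset\C^N$ of pure
dimension $n\ge1$, and of the effective membership theorem that they derive
from it. Integral formulas for division go back to Berndtsson, \cite{B}, and
were applied to effective problems in \cite{BY}. They were carried over to
projective space in \cite{AG}, and to the closure $X$ of $V$ in $\Pk^N$ in
\cite{AN}. The later formulas in \cite{A3} rest on the same construction.

The existence statement behind Theorem~\ref{main} below is due to Andersson
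and Wulcan, \cite{AW3}, and extends results of Ein--Lazarsfeld, \cite{EL}, and
Hickel, \cite{H}. For the corresponding local theorems there is now a short
algebraic approach, \cite{MMRS}. Our concern is the global theorem, with a
solution given by an integral.

Let $J_X$ be the ideal of $X$ in $S=\C[z_0,\ldots,z_N]$, and fix a minimal
graded free resolution
\begin{equation}\label{res}
0\to E_M\stackrel{a_M}{\longrightarrow}\cdots
\stackrel{a_1}{\longrightarrow}E_0=S,\qquad E_k=\bigoplus_i S(-d_k^i),
\end{equation}
of $S/J_X$. This ring has positive depth, so $M\le N$. Put
$\kappa_0=\max d_k^i$ and $\reg X=\max(d_k^i-k)+1$.
Let $F_1,\ldots,F_m$ be polynomials of degree at most $d$, let $f_j$ be their
$d$-homogenizations, and let $Z_f\subset X$ be the zero set of
$f=(f_1,\ldots,f_m)$. Set
\begin{equation}\label{rho0}
\rho_0=\max_{1\le j\le\min(m,n+1)}\ \max_i\ \big(dj+d^i_{N+1-j}-N\big),
\end{equation}
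an empty maximum being $-\infty$. Then
\begin{equation}\label{compare}
\rho_0\le d\min(m,n+1)+\kappa_0-N\le d\min(m,n+1)+\reg X-1 .
\end{equation}
For $\rho\ge\rho_0$ and every holomorphic section $\phi$ of $\Ok(\rho)$ over
$X$ we shall prove that
\begin{equation}\label{div}
\phi(z)=\sum_{j=1}^m f_j(z)\int_X\Ak_j^\rho(\z,z)\phi(\z)
+\int_X\Bk^\rho(\z,z)\w R^f\w\omega\,\phi(\z),\quad z\in X.
\end{equation}
The kernels, given in Theorem~\ref{formula}, are homogeneous polynomials in
$z$ of degrees $\rho-d$ and $\rho$. The first $m$ integrals are principal
values at $X_{sing}\cup Z_f$. The last one is the action of the residue
current $R^f\w\omega$ of \cite{AN}, supported on $Z_f$, on a smooth form.
If $\phi$ is the $\rho$-homogenization of a polynomial $\Phi$, we put
\begin{equation}\label{Q}
Q_j(z')=\int_X\Ak_j^\rho\big(\z,(1,z')\big)\phi(\z),\qquad z'\in\C^N.
\end{equation}

The \emph{distinguished varieties} of the sheaf $\J_f\subset\Ok_X$ generated
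by $f$ are the images in $X$ of the components of the exceptional divisor of
its normalized blow-up. Let $c_\infty$ be the largest codimension of one that
lies in $X\setminus V$; if there is none, $d^{c_\infty}$ means $0$. Let
$\mu=\min(m,n)$.

\begin{thm}\label{main}
Let $V\subset\C^N$ be reduced of pure dimension $n$, with closure $X$.

\smallskip\noindent
(i) There is an integer $\mu_0$, depending only on $V$, such that if
$|\Phi|\le C|F|^{\mu+\mu_0}$ locally on $V$ and
\[
\rho\ge\max\big(\deg\Phi+(\mu+\mu_0)d^{c_\infty}\deg X,\ \rho_0\big),
\]
then the polynomials \eqref{Q} satisfy
\begin{equation}\label{member}
\Phi=F_1Q_1+\cdots+F_mQ_m\ \text{ on }V,\qquad \deg(F_jQ_j)\le\rho .
\end{equation}

\noindent
(ii) If $V$ is smooth, there is an integer $\mu'$, depending only on $V$, such
that the polynomials \eqref{Q} satisfy \eqref{member} whenever
$|\Phi|\le C|F|^{\mu}$ locally on $V$ and
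\[
\rho\ge\max\big(\deg\Phi+\mu d^{c_\infty}\deg X+\mu',\ \rho_0\big).
\]
For smooth $X$ this holds with $\mu'=0$.
\end{thm}

\begin{remark}
By \eqref{compare}, Theorems~\ref{main} and~\ref{formula} contain Theorems~1.1
and~4.3 of \cite{AN}, where $X$ is assumed irreducible. The kernels are
compared in Remark~\ref{same}. If $d\ge1$, then $d_k^i\le k+\reg X-1$ gives
\[
\rho_0\le(d-1)\min(m,n+1)+\reg X .
\]
So the explicit solution attains the bound of \cite[Theorem~A]{AW3}, which
is sharper than the one in \cite[Theorem~1.1]{AN}.
\end{remark}

The idea is that under integration against $e^{(z-\z)\cdot\bar\z}$ over
$\C^{N+1}$, the derivative $\partial/\partial\bar\z_j$ becomes multiplication
by $\z_j-z_j$. Together with an identity for divided differences, this gives a
chain map $\Pi$ from currents to polynomials, for any graded free complex
(Section~\ref{proj}). Formula \eqref{div} is the result of applying $\Pi$ to
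one equation of currents (Section~\ref{division}). These two sections replace
the construction in \cite{AN}. We need no calculus of weights, no singular
kernel on $\Pk^N\times\Pk^N$, no existence theorem for Hefer morphisms, and no
intermediate representation formula on $X$. The passage through negative
powers of a weight, \cite[Lemma~4.2]{AN}, which is where irreducibility was
used, also disappears.

Two substantial results are quoted in \cite{AN}: the existence of the
structure form $\omega$, from \cite{AS}, and the vanishing of
$R^f\w\omega\,\phi$, from \cite{AW3}. We prove them in Sections~\ref{struct}
and~\ref{proof}, following known ideas that are credited there. Apart from
textbook material we use only Hironaka's theorem and the existence of
principal values. Section~\ref{hyper} illustrates the formula on a
hypersurface.

\section{Integral representation of complexes on $\Pk^N$}\label{proj}

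\subsection{The Gaussian projection}
We say that a smooth function $g$ on $\C^{N+1}\setminus\{0\}$ has \emph{type}
$(\ell,q)$ if $g(\lambda\z)=\lambda^\ell\bar\lambda^{-q}g(\z)$ for
$\lambda\in\C^*$. A $(0,q)$-form on $\Pk^N$ with values in $\Ok(\ell)$ pulls
back to a form $\sum_{|I|=q}d\bar\z_I\,v_I$ whose coefficients have type
$(\ell,q)$. Multi-indices $I$ are always increasing.

If $g$ has type $(\ell,q)$, where $q\le N$ or $\ell\ge-N$, let
\[
Pg(z)=\lim_{r\to0}\frac1{\pi^{N+1}}\int_{|\z|>r}
g(\z)\,e^{(z-\z)\cdot\bar\z}\,d\mathrm{vol}(\z).
\]
This is Bargmann's projection, \cite{Ba}; for Gaussian weights in integral
formulas see also \cite{BA}. When we average over the circles
$e^{i\theta}\z$, only the term of degree $\ell+q$ in the Taylor series of
$e^{z\cdot\bar\z}$ contributes. Hence $Pg=0$ if $\ell+q<0$. Otherwise
$\ell\ge-N$, and polar coordinates give
\begin{equation}\label{sphere}
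Pg(z)=\frac{(\ell+N)!}{N!\,(\ell+q)!}\int_{\Pk^N}
g(\z)\,\frac{(z\cdot\bar\z)^{\ell+q}}{|\z|^{2\ell}}\,d\lambda(\z),
\end{equation}
where $d\lambda$ is the Fubini--Study volume form of mass $1$. Thus $Pg$ is a
homogeneous polynomial of degree $\ell+q$. The monomials $\z^\alpha$ are
orthogonal for the Gaussian probability measure, with squared norms $\alpha!$,
so $Pg=g$ if $g$ is a holomorphic polynomial.

\begin{lma}\label{parts}
If $g$ has type $(\ell,q)$, where $q<N$ or $\ell\ge-N$, then
\[
P(\partial g/\partial\bar\z_j)=P(\z_jg)-z_jPg .
\]
\end{lma}

\begin{proof}
Integrate
\[
\frac{\partial}{\partial\bar\z_j}\big(g\,e^{(z-\z)\cdot\bar\z}\big)
=\Big(\frac{\partial g}{\partial\bar\z_j}-(\z_j-z_j)g\Big)e^{(z-\z)\cdot\bar\z}
\]
over $|\z|>r$. The boundary term is a constant times the surface integral of
$(\z_j/r)\,g\,e^{z\cdot\bar\z-r^2}$ over $|\z|=r$. Only the Taylor term of
degree $\ell+q+1$ contributes to it, so it vanishes if $\ell+q+1<0$. Otherwise
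$\ell\ge-N$, and it is $O(r^{2(\ell+N+1)})$, which tends to $0$.
\end{proof}

We extend $P$ linearly over $\C[z]$ to sums of functions of various types.

\subsection{A chain map}
Let $L=\bigoplus L_k$ be a finite complex of graded free $S$-modules with a
finite homogeneous basis. Its differential is a matrix $\vp$ with $\vp^2=0$,
whose entry in row $e'$ and column $e$ is homogeneous of degree
$\deg e-\deg e'$. Put
\[
\vp^j=\vp(\z_0,\ldots,\z_{j-1},z_j,\ldots,z_N),\qquad
D_j=\frac{\vp^{j+1}-\vp^j}{\z_j-z_j},
\]
so that $\vp^0=\vp(z)$ and $\vp^{N+1}=\vp(\z)$. For $I=(i_1<\cdots<i_q)$ let
\[
H_I=D_{i_1}\cdots D_{i_q},\qquad H_\emptyset=\Id .
\]
Then $H_I$ maps $L_k$ to $L_{k-q}$, and its entries are homogeneous
polynomials in $(\z,z)$ of degree $\deg e-\deg e'-q$. The $H_I$ play the role
of the Hefer forms of \cite{A2}. Such products of divided differences are
known from the theory of matrix factorizations, cf.\ \cite{PV,CM}.
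Write $\sgn(j,I)=(-1)^{\#\{i\in I:\ i<j\}}$.

\begin{lma}\label{tele}
For every $I$,
\[
(-1)^{|I|}H_I\vp(\z)-\vp(z)H_I
=\sum_{j\notin I}\sgn(j,I)(\z_j-z_j)H_{I\cup j}.
\]
\end{lma}

\begin{proof}
Let $T_j=\sgn(j,I)\,H_{I\cap[0,j)}\,\vp^j\,H_{I\cap[j,N]}$. The left hand side
is $T_{N+1}-T_0$. Since $\vp^j$ and $\vp^{j+1}$ have square zero,
$\vp^jD_j=-D_j\vp^{j+1}$, and so $T_{j+1}=T_j$ for $j\in I$. For $j\notin I$,
the difference $T_{j+1}-T_j$ is the term with index $j$ on the right.
\end{proof}

Let $L(\rho)$ be the vector bundle $\bigoplus_e\Ok(\rho-\deg e)$ on $\Pk^N$.
We use the usual sign rule, giving elements of $L_k$ the parity of $k$. Thus
$\vp$ anticommutes with $1$-forms, and $\nabla=\vp-\dbar$ has square zero. For
a smooth $L(\rho)$-valued $(0,*)$-form $v=\sum d\bar\z_I\,v_I$ define
\begin{equation}\label{Pi}
\Pi v=\sum_IP(H_Iv_I).
\end{equation}
By \eqref{sphere}, the coefficient of $e$ in $\Pi v$ is a homogeneous
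polynomial of degree $\rho-\deg e$, and it is the integral over $\Pk^N$ of a
smooth, pointwise linear expression in $v$. Let
\[
\varOmega=\sum_j(-1)^j\z_j\,d\z_0\w\cdots\w\widehat{d\z_j}\w\cdots\w d\z_N .
\]
As $\varOmega$ has no zeros, this integrand is the $(N,N)$-part of
$K^e\w v\w\varOmega$ for a unique smooth $(0,*)$-form $K^e(\z,z)$ with values
in the dual of $L(\rho+N+1)$. It is read off from \eqref{sphere} and
\eqref{Pi}, and is a homogeneous polynomial in $z$ of degree $\rho-\deg e$.
Thus
\begin{equation}\label{kernel}
\Pi v(z)=\sum_e\Big(\int_{\Pk^N}K^e(\z,z)\w v\w\varOmega\Big)e,
\end{equation}
which makes sense for currents $v$ as well.

\begin{prop}\label{chain}
We have $\Pi v=v$ for holomorphic sections $v$ of $L(\rho)$. If $v$ is an
$L(\rho)$-valued $(0,*)$-current whose $(0,N)$-part involves only basis
elements of degree at most $\rho+N$, then
\[
\Pi\nabla v=\vp(z)\Pi v .
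\]
\end{prop}

\begin{proof}
The first statement holds because $P$ reproduces polynomials. For the second
we may assume that $v$ is smooth, by approximating each nonzero component.
Then
\[
\Pi\nabla v=\sum_IP\Big((-1)^{|I|}H_I\vp(\z)v_I
-\sum_{j\notin I}\sgn(j,I)H_{I\cup j}\frac{\partial v_I}{\partial\bar\z_j}\Big).
\]
By assumption, Lemma~\ref{parts} applies to each component of $v_I$, and hence
to its product with any monomial in $\z$. We can therefore replace
$\partial/\partial\bar\z_j$ by $\z_j-z_j$. By Lemma~\ref{tele} the sum becomes
$\sum_IP(\vp(z)H_Iv_I)=\vp(z)\Pi v$.
\end{proof}

\begin{ex}\label{koszul}
The Koszul complex of $f$ is the exterior algebra $\Lambda$ on elements
$e_1,\ldots,e_m$ of degree $d$, with the antiderivation $\delta_f$ given by
$\delta_fe_j=f_j$. Where $f\ne0$, the section
$\sigma_f=\sum\bar f_je_j/\sum|f_j|^2$ satisfies
$\nabla\sigma_f=1-\dbar\sigma_f$. Hence $\nabla u^f=1$ there, if
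\[
u^f=\sum_{k=1}^m u^f_k,\qquad u^f_k=\sigma_f\w(\dbar\sigma_f)^{k-1}.
\]
\end{ex}

\section{The structure form on $X$}\label{struct}

The results of this section are known; we include proofs of what we need.

\subsection{Principal values}
A \emph{cutoff} is a smooth function $\chi$ on $[0,\infty)$ that is $0$ near
$0$ and $1$ near $\infty$. For a holomorphic section $h$ of a Hermitian vector
bundle, put $\chi^h_\ep=\chi(|h|^2/\ep^2)$. A generically defined form
$\gamma$ on a complex manifold is \emph{semi-meromorphic} if it is a smooth
form divided by a generically nonzero holomorphic section of a line bundle. It
is \emph{almost semi-meromorphic} if it becomes so on a smooth modification.
Such forms are closed under sums, products and $\dbar$.

We use the existence of principal values, \cite{HL}, in the following form,
see \cite[Sections 2.2 and 4.1]{AW4}: \emph{an almost semi-meromorphic form
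$\gamma$ has a unique current extension $[\gamma]$ such that, locally,
\begin{equation}\label{pv}
\chi^h_\ep[\gamma]\to[\gamma]\quad\text{as }\ep\to0
\end{equation}
for all cutoffs and all generically nonzero $h$.} By uniqueness, the extension
commutes with multiplication by smooth forms and with direct images under
modifications. For a monomial, $[s^{-\alpha}]$ is the tensor product of the
one-variable currents $[s_j^{-\alpha_j}]$. The \emph{residue}
\[
\Res\gamma=\dbar[\gamma]-[\dbar\gamma]
\]
vanishes where $\gamma$ is smooth. The next lemma is a case of the dimension
principle of \cite{AW2}.

\begin{lma}\label{dim}
Let $\gamma$ be an almost semi-meromorphic $(0,k-1)$-form on an open set in
$\Pk^N$. For any $h$, the limit $T=\lim_{\ep\to0}(1-\chi_\ep^h)\Res\gamma$
exists. If $T$ is supported on an analytic set of codimension greater than
$k$, then $T=0$. With $h=0$, this applies to $T=\Res\gamma$.
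\end{lma}

\begin{proof}
The statement is local. Choose a modification $\pi$ on which $h$ (unless it
is zero) and the denominator of $\gamma$ are locally monomials times
nonvanishing sections. By a partition of unity, $\Res\gamma$ is a sum of
currents $\pi_*\tau$, where
\[
\tau=\dbar[s_1^{-\alpha_1}]\,[s_2^{-\alpha_2}\cdots s_N^{-\alpha_N}]\w\xi
\]
and $\xi$ is a test form in a polydisc. The first factor acts as a multiple of
$(\partial/\partial s_1)^{\alpha_1-1}$ along $D=\{s_1=0\}$, and is annihilated
by $\bar s_1$ and $d\bar s_1$. If $\pi^*h$ vanishes on $D$, then
$\chi^h_\ep\tau=0$. Otherwise $\chi_\ep^h\tau\to\tau$, by \eqref{pv} on $D$.
Indeed, $s_1$ then does not occur in the monomial of $h$, so the
$s_1$-derivatives of $\chi_\ep^h$ are sums of fixed smooth functions times
$\tilde\chi(|h|^2/\ep^2)$, where $\tilde\chi(t)=t^j\chi^{(j)}(t)$, $j\ge1$, is
a difference of two cutoffs. So $T$ exists and is the sum of some of the
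$\pi_*\tau$.

Suppose that $T$ is supported on $\{h'=0\}$, of codimension greater than $k$.
We may assume that $\pi$ monomializes $h'$ too. Since
$T=(1-\chi_\ep^{h'})T$, the same argument writes $T$ as a sum of terms with
$\pi(D)\subset\{h'=0\}$. For these, every holomorphic $(N-k)$-form $\eta$
pulls back to zero on $D$. So $\pi^*\bar\eta$ lies in the ideal generated by
$\bar s_1$ and $d\bar s_1$, and annihilates $\tau$. Test forms for $T$ are
sums of smooth multiples of such $\bar\eta$, whence $T=0$.
\end{proof}

\subsection{The current of the resolution}
Let $p=N-n$. We regard \eqref{res} as a complex $(E,a)$ of Hermitian vector
bundles on $\Pk^N$, with the standard metrics on the summands, and let
$\nabla=a-\dbar$. The currents $U$ and $R$ below are those of \cite{AW1}, and
$\omega$ is, up to signs, the structure form of \cite{AS}. We compute it by
comparison with a Koszul complex, as in \cite{La}.

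\begin{prop}\label{omega}
There are currents $U=\sum_{k\ge1}U_k$ and $R=\sum_{k\ge p}R_k$, where $U_k$
and $R_k$ are $E_k$-valued of bidegrees $(0,k-1)$ and $(0,k)$, with
$\nabla U=1-R$. There are also a smooth form $\omega$ on $X_{reg}$ and a
projective resolution $\nu\colon Y\to X\subset\Pk^N$ such that:

\smallskip\noindent
(a) In each standard affine chart, the ideal of polynomials $c$ for which
$\nu^*(c\,\omega)$ extends smoothly has its zeros in $X_{sing}$. In particular,
$\nu^*\omega$ is semi-meromorphic.

\smallskip\noindent
(b) $R\w\varOmega=\nu_*[\nu^*\omega]$.
\end{prop}

\begin{proof}
If $p=0$, take $U=0$, $R=1$, $\omega=\varOmega$. Assume that $p\ge1$.
Let $Z_k\subset X$ be the set where the rank of $a_k$ is less than its generic
value $r_k$, that is, where $\Ok_X$ has projective dimension at least $k$.
A reduced local ring of positive dimension has positive depth. So the
Auslander--Buchsbaum formula, at regular points of $X$ and at generic points
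of $Z_k$, gives
\begin{equation}\label{codim}
Z_k\subset X_{sing},\qquad\codim_{\Pk^N}Z_k>k\qquad\text{for }k>p.
\end{equation}
Let $\sigma_k\colon E_{k-1}\to E_k$ be the Moore--Penrose inverse of $a_k$,
and let $\Delta_k$ be the tuple of $r_k$-minors of $a_k$. Off $Z_k$ we have, in
unitary frames,
\begin{equation}\label{mp}
\sigma_k^{ji}=|\Delta_k|^{-2}\,\bar\Delta_k\cdot
\partial\Delta_k/\partial a_k^{ij};
\end{equation}
by unitary invariance it is enough to check this for a diagonal matrix. Thus
$\sigma_k$ is smooth off $Z_k$. On a manifold where the minors pull back to a
generically nonzero, locally principal ideal, $\sigma_k$ is a smooth matrix
divided by a generator.

Off $X$, $\sigma=\sum\sigma_k$ satisfies $\sigma^2=0$ and
$\nabla\sigma+\sigma\nabla=\Id-\dbar\sigma$. So the nilpotent operator
$\dbar\sigma$ commutes with $\nabla$ and $\sigma$, and
$u=\sigma(\Id-\dbar\sigma)^{-1}$ satisfies $\nabla u+u\nabla=\Id$.
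Applying $u$ to $1\in E_0$ we get the almost semi-meromorphic form
$u1=\sum u_k$, where $u_k=(\dbar\sigma)^{k-1}\sigma1$. Set
\[
U_k=[u_k],\qquad R_k=\Res u_k .
\]
Then $\nabla U=1-R$, and $R$ is supported on $X$. By Lemma~\ref{dim}, $R_k=0$
for $k<p$. Moreover,
\begin{equation}\label{rec}
R_k=(\dbar\sigma_k)R_{k-1}\quad\text{off }Z_k,\qquad k>p.
\end{equation}

Next we compute $R$ along $X_{reg}$. In a standard chart take affine
coordinates $t$ with $\varOmega=dt_1\w\cdots\w dt_N$, and polynomials
$w_1,\ldots,w_p$ that vanish on $X$. Let
$g=\det(\partial w_i/\partial t_j)_{i,j\le p}$. At any given point of
$X_{reg}$ we can arrange that $g\neq0$. Since $E$ is a resolution, there is a
polynomial chain map $\beta$ from the Koszul complex of $w$ to $E$ with
$\beta1=1$. Let $v=\beta u^w$, cf.\ Example~\ref{koszul}. Near a point of $X$
where $g\ne0$ we have $X=\{w=0\}$, and off $X$ we have $\nabla v=1$, so that
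$u1=v-\nabla(uv)$. As $\Res$ anticommutes with $\nabla$,
\[
R_p=\beta\Res u^w_p+a\Res(uv)_{p+1}-\dbar\Res(uv)_p ,
\]
where $(uv)_k$ is the $E_k$-component. It has bidegree $(0,k-2)$, so the last
term vanishes by Lemma~\ref{dim}. The smooth operator $\Id-a\sigma$ on $E_p$
annihilates the middle term, and it fixes $R_p$ because $\sigma u_p=0$.
The Bochner--Martinelli formula says that $\Res u_p^w\w dw_1\w\cdots\w dw_p$ is
$(-2\pi i)^pe_1\w\cdots\w e_p$ times integration over $\{w=0\}$. With
\eqref{rec}, this shows that $R\w\varOmega$ is, near our point, the direct
image of the smooth form
\begin{equation}\label{explicit}
\omega=\frac{(-2\pi i)^p}{g}\sum_{k\ge0}(\dbar\sigma)^k(\Id-a\sigma)
\beta(e_1\w\cdots\w e_p)\w dt_{p+1}\w\cdots\w dt_N
\end{equation}
on $X$. Since $R$ determines $\omega$, these forms glue over $X_{reg}$.

Choose $\nu$ so that the ideals $\nu^*(\Delta_k)$, $k>p$, are locally
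principal. If $c_k$ is any entry of $\Delta_k$, then $c_k\sigma_k$ and
$c_k\dbar\sigma_k$ are smooth on $Y$. By \eqref{explicit}, the polynomial
$g\prod_{k>p}c_k^2$ therefore belongs to the ideal in (a). So does every
polynomial that vanishes on $X$. Now (a) follows from \eqref{codim}.

Finally, let $h$ have zero set $X_{sing}$, and put
$T_k=\lim(1-\chi_\ep^h)R_k$. Then $T_p$ is supported on $X_{sing}$, so $T_p=0$
by Lemma~\ref{dim}. If $k>p$ and $T_{k-1}=0$, then $T_k$ is supported on $Z_k$
by \eqref{rec}, so $T_k=0$ by \eqref{codim} and Lemma~\ref{dim}. Hence
\[
R\w\varOmega=\lim\chi_\ep^hR\w\varOmega=\lim\nu_*\nu^*(\chi_\ep^h\omega)
=\nu_*[\nu^*\omega].\qedhere
\]
\end{proof}

We also write $\omega$ for the current on $X$ in (b), and omit $\nu^*$ from
now on.

\section{The division formula on $X$}\label{division}

Let $L=\Lambda\otimes E$ be the tensor product of the Koszul complex of $f$
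and \eqref{res}, with $\vp=\delta_f+a$. Then $L_0=S$ and
$L_1=\Lambda^1\oplus E_1$. Let $K^1$ and $K^{e_j}$ be the kernels in
\eqref{kernel} that belong to $1\in L_0$ and $e_j\in\Lambda^1$.

Fix a cutoff that is $0$ on $[0,1]$ and $1$ on $[4,\infty)$. The forms
\[
U^f_\ep=\chi_\ep^fu^f,\qquad
R^f_\ep=1-\nabla U_\ep^f=1-\chi_\ep^f+\dbar\chi_\ep^f\w u^f
\]
are smooth on $\Pk^N$. By \eqref{pv} on $Y$, the currents $U^f_\ep\w\omega$
converge. The limit $U^f\w\omega$ is the principal value of $u^f\w\omega$ at
$X_{sing}\cup Z_f$; components on which $f\equiv0$ contribute zero. Since
$\nabla R=0$,
\begin{equation}\label{prod}
R^f_\ep\w R=R-\nabla(U^f_\ep\w R).
\end{equation}
Hence $R^f_\ep\w\omega$ converges too, to a current $R^f\w\omega$ on $X$ that
is supported on $Z_f$. These are the currents of \cite{AN}, since there too
$U^f\w\omega$ is the principal value and
$R^f\w\omega=\omega-\nabla(U^f\w\omega)$.

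\begin{thm}\label{formula}
If $\rho\ge\rho_0$, then \eqref{div} holds for all
$\phi\in\Gamma(X,\Ok(\rho))$, with
\[
\Ak_j^\rho=K^{e_j}\w U^f\w\omega,\qquad\Bk^\rho=K^1 .
\]
\end{thm}

\begin{proof}
The case $j=1$ of \eqref{rho0} gives $\rho-d_N^i\ge-N$. So
$H^k(\Pk^N,E_k(\rho))=0$ for all $k\ge1$, and hence $\phi$ extends to a
homogeneous polynomial. As in \cite{AW3}, consider the $L(\rho)$-valued current
\[
v=(U+U^f_\ep\w R)\phi .
\]
By \eqref{prod}, $\nabla v=\phi-R^f_\ep\w R\,\phi$. Since $M\le N$ and $R_k=0$
for $k<p$, the $(0,N)$-part of $v$ has values in the summands
$\Lambda^j\otimes E_{N+1-j}$ with $1\le j\le\min(m,n+1)$. By \eqref{rho0},
their basis elements have degree at most $\rho+N$. Proposition~\ref{chain}
therefore gives
\[
\phi(z)=\vp(z)\Pi(U\phi)+\vp(z)\Pi(U^f_\ep\w R\,\phi)+\Pi(R^f_\ep\w R\,\phi).
\]
The three values of $\Pi$ lie in $E_1$, in $\Lambda^1\oplus E_1$, and in $L_0$,
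respectively, since each $D_j$ lowers the homological degree by one and maps
$E$ into itself. For $z\in X$ we have $a_1(z)=0$, so the $E_1$-components
drop out. By \eqref{kernel} and Proposition~\ref{omega}~(b), what remains is
\[
\phi(z)=\sum_jf_j(z)\int_XK^{e_j}\w U^f_\ep\w\omega\,\phi
+\int_XK^1\w R^f_\ep\w\omega\,\phi .
\]
Let $\ep\to0$.
\end{proof}

\begin{remark}\label{same}
The kernels of \cite{AN} are written in terms of
\[
\alpha=\frac{z\cdot\bar\z}{|\z|^2}-\dbar\frac{\bar\z\cdot d\z}{2\pi i|\z|^2},
\qquad\gamma_j=d\z_j-\frac{\bar\z\cdot d\z}{|\z|^2}\z_j .
\]
If $v$ is an $\Ok(\ell)$-valued $(0,q)$-form, $\ell\ge-N$ and $|I|=q$, then
\[
\int_{\Pk^N}\alpha^{\ell+N}\w\gamma_I\w v=\pm(2\pi i)^qPv_I ;
\]
by unitary invariance it suffices to compare the integrand with that of
\eqref{sphere} at $\z=(1,0,\ldots,0)$. Up to sign conventions, our kernels are
thus the ones that the recipe of \cite{AN} produces from the Hefer forms with
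coefficients $H_I$. Any other choice of homogeneous Hefer forms for $\Lambda$
and $E$ works as well. Indeed, of the $H_I$ we have used only their degrees,
Lemma~\ref{tele}, $H_\emptyset=\Id$, and $H_IE\subset E$.
\end{remark}

\section{Proof of Theorem~\ref{main}}\label{proof}

By Theorem~\ref{formula} with $z=(1,z')$, it is enough to show that
$R^f\w\omega\,\phi=0$. We first extend the size condition to infinity, by the
argument of Ein and Lazarsfeld, \cite{EL}.

\begin{lma}\label{infty}
Let $b\ge1$ be an integer. If $|\Phi|\le C|F|^b$ locally on $V$ and
$\rho\ge\deg\Phi+b\,d^{c_\infty}\deg X$, then the $\rho$-homogenization $\phi$
satisfies $|\phi|\le C|f|^b$ on $X$.
\end{lma}

\begin{proof}
We treat one irreducible component at a time. If $f\equiv0$ on it, then
$\phi\equiv0$ there. Otherwise let $X^+$ be its normalized blow-up along
$\J_f$, with exceptional divisor $W=\sum r_iW_i$. As $X^+$ is normal and
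compact, it suffices to show that $\phi$ vanishes to order $br_i$ along each
$W_i$. If the image of $W_i$ meets $V$, this follows from the hypothesis.

Otherwise the image lies in $\{\z_0=0\}$ and has codimension $c$, where
$1\le c\le c_\infty$. Let $A$ be the pull-back of the hyperplane class. Both
$A$ and $G=dA-W$ are globally generated, so
\begin{align*}
d^c\deg X&\ge A^{n-c}\big((dA)^c-G^c\big)
=\sum_{t=0}^{c-1}W\cdot A^{n-c}(dA)^tG^{c-1-t}\\
&\ge r_i\,W_i\cdot A^{n-c}G^{c-1}\ge r_i .
\end{align*}
The last step holds because $W_i\cdot A^{n-c}$ is represented by a nonempty
union of general fibers of $W_i$ over its image, and $G$ is ample on the
fibers. Thus the factor $\z_0^{\rho-\deg\Phi}$ of $\phi$ vanishes to order at
least $br_i$ along $W_i$.
\end{proof}

In \cite{ASS,AW3,Sz} the residue is studied on a fixed resolution, and each
derivative is paid for with a power of $|f|$. We do the same, but observe that
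Cauchy's estimates suffice.

\begin{proof}[Proof of (i)]
The current $[\omega]$ on the compact manifold $Y$ has some finite order $s$,
which depends only on $V$. Let $\mu_0=n+s+1$ and $b=\mu+\mu_0$. By
Lemma~\ref{infty}, $|\phi|\le C|f|^b$ on $Y$. We estimate derivatives in a
finite set of charts on $Y$, with constants independent of $\ep$.

The form $R^f_\ep$ is supported where $|f|\le2\ep$. On a polydisc of radius
$\ep$ around such a point we have $|f|\le C\ep$, hence $|\phi|\le C\ep^b$. By
Cauchy's estimates, the derivatives of order $j$ of $\phi$ at the point are
$O(\ep^{b-j})$. Those of $\chi_\ep^f$ are $O(\ep^{-j})$, and those of
$\sigma_f$ are $O(\ep^{-1-j})$ where $|f|\ge\ep$. So those of
$\dbar\chi_\ep^f\w u^f_k$ are $O(\ep^{-2k-j})$. This is a $\Lambda^k$-valued
$(0,k)$-form, so it vanishes on $Y$ unless $k\le\mu$. Altogether
\[
\|\phi R^f_\ep\|_{C^s(Y)}=O(\ep^{\,b-2\mu-s})=O(\ep),
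\]
and therefore $R^f\w\omega\,\phi=0$.
\end{proof}

\begin{proof}[Proof of (ii)]
Now $X_{sing}\subset\{\z_0=0\}$. By Proposition~\ref{omega}~(a) and the
Nullstellensatz, $\z_0^{\mu'}\omega$ is smooth on $Y$ for some $\mu'$, and
$\mu'=0$ will do if $X_{sing}$ is empty. Write $\phi=\z_0^{\mu'}\psi$, where
$\psi$ is the $(\rho-\mu')$-homogenization of $\Phi$. By Lemma~\ref{infty},
$|\psi|\le C|f|^\mu$. In particular, components on which $f\equiv0$ contribute
nothing, and we discard them.

We conclude as in the smooth case, \cite{A1}. After a further modification of
$Y$, locally $f=f^0f'$, where $f^0$ is a holomorphic function and the tuple
$f'$ has no zeros. Then $(f^0)^ku^f_k$ is smooth and $(f^0)^\mu$ divides
$\psi$, so $\psi u^f_k$ is smooth for $k\le\mu$. Hence
\[
R^f_\ep\w\omega\,\phi=(1-\chi_\ep^f)\,\xi+\dbar\chi_\ep^f\w\xi'
\]
with smooth forms $\xi,\xi'$ that do not depend on $\ep$. Since
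$\chi^f_\ep\to1$ in $L^1$, both terms tend to zero as currents.
\end{proof}

\section{The case of a hypersurface}\label{hyper}

Suppose that $N=n+1$ and that $J_X$ is generated by one form $f_0$ of degree
$\kappa_0$. Then $E_1$ has a single basis element $e_0$, and $L$ is the Koszul
complex of $f_0,f_1,\ldots,f_m$. If $f_{ij}(\z,z)$ denotes the $j$th divided
difference of $f_i$, the nonzero entries of $H_I$ are, up to sign, minors of
the matrix $(f_{ij})$. We have $R=\dbar[1/f_0]\w e_0$, and \eqref{explicit} is
the Poincar\'e residue
\[
\omega=-2\pi i\,e_0\w\frac{dt_2\w\cdots\w dt_N}{\partial f_0/\partial t_1}.
\]
Here $\rho_0=(d-1)(n+1)+\kappa_0$ if $m>n$, while for $m\le n$ formula
\eqref{div} holds for every $\rho$. For $m=1$ the coefficient of $f_1(z)$ in
\eqref{div} is
\[
\lim_{\ep\to0}\sum_{j=0}^NP\Big(f_{0j}\,\frac{\chi_\ep^{f_1}\phi}{f_1}\,
\frac{\partial}{\partial\bar\z_j}\Big[\frac1{f_0}\Big]\Big),
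\]
where $P$ is extended to distributions by \eqref{sphere}.

\begin{thebibliography}{99}

\bibitem{A1} {\sc M. Andersson}: {\it Residue currents and ideals of
holomorphic functions}, Bull. Sci. Math. 128 (2004), 481--512.

\bibitem{A2} {\sc M. Andersson}: {\it Integral representation with weights II,
division and interpolation}, Math. Z. 254 (2006), 315--332.

\bibitem{A3} {\sc M. Andersson}: {\it Global Koppelman formulas on (singular)
projective varieties}, arXiv:1703.09091.

\bibitem{AG} {\sc M. Andersson \& E. G\"otmark}: {\it Explicit representation
of membership in polynomial ideals}, Math. Ann. 349 (2011), 345--365.

\bibitem{AN} {\sc M. Andersson \& L. Nilsson}: {\it Division formulas on
projective varieties}, arXiv:1203.3333.

\bibitem{AS} {\sc M. Andersson \& H. Samuelsson}: {\it A
Dolbeault--Grothendieck lemma on complex spaces via Koppelman formulas},
Invent. Math. 190 (2012), 261--297.

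\bibitem{ASS} {\sc M. Andersson, H. Samuelsson \& J. Sznajdman}: {\it On the
Brian\c con--Skoda theorem on a singular variety}, Ann. Inst. Fourier 60
(2010), 417--432.

\bibitem{AW1} {\sc M. Andersson \& E. Wulcan}: {\it Residue currents with
prescribed annihilator ideals}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007),
985--1007.

\bibitem{AW2} {\sc M. Andersson \& E. Wulcan}: {\it Decomposition of residue
currents}, J. Reine Angew. Math. 638 (2010), 103--118.

\bibitem{AW3} {\sc M. Andersson \& E. Wulcan}: {\it Global effective versions
of the Brian\c con--Skoda--Huneke theorem}, Invent. Math. 200 (2015), 607--651.

\bibitem{AW4} {\sc M. Andersson \& E. Wulcan}: {\it Direct images of
semi-meromorphic currents}, Ann. Inst. Fourier 68 (2018), 875--900.

\bibitem{Ba} {\sc V. Bargmann}: {\it On a Hilbert space of analytic functions
and an associated integral transform}, Comm. Pure Appl. Math. 14 (1961),
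187--214.

\bibitem{BY} {\sc C. Berenstein \& A. Yger}: {\it Effective Bezout identities
in ${\mathbb Q}[z_1,\ldots,z_n]$}, Acta Math. 166 (1991), 69--120.

\bibitem{B} {\sc B. Berndtsson}: {\it A formula for interpolation and division
in $\C^n$}, Math. Ann. 263 (1983), 399--418.

\bibitem{BA} {\sc B. Berndtsson \& M. Andersson}: {\it Henkin--Ramirez formulas
with weight factors}, Ann. Inst. Fourier 32 (1982), 91--110.

\bibitem{CM} {\sc N. Carqueville \& D. Murfet}: {\it Adjunctions and defects in
Landau--Ginzburg models}, Adv. Math. 289 (2016), 480--566.

\bibitem{EL} {\sc L. Ein \& R. Lazarsfeld}: {\it A geometric effective
Nullstellensatz}, Invent. Math. 137 (1999), 427--448.

\bibitem{HL} {\sc M. Herrera \& D. Lieberman}: {\it Residues and principal
values on complex spaces}, Math. Ann. 194 (1971), 259--294.

\bibitem{H} {\sc M. Hickel}: {\it Solution d'une conjecture de
C.~Berenstein--A.~Yger et invariants de contact \`a l'infini}, Ann. Inst.
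Fourier 51 (2001), 707--744.

\bibitem{La} {\sc R. L\"ark\"ang}: {\it A comparison formula for residue
currents}, arXiv:1207.1279.

\bibitem{MMRS} {\sc L. Ma, P. McDonald, R. R.G. \& K. Schwede}: {\it The
Brian\c con--Skoda theorem for pseudo-rational and Du Bois singularities and
uniformity in excellent rings}, arXiv:2510.11540.

\bibitem{PV} {\sc A. Polishchuk \& A. Vaintrob}: {\it Chern characters and
Hirzebruch--Riemann--Roch formula for matrix factorizations}, Duke Math. J.
161 (2012), 1863--1926.

\bibitem{Sz} {\sc J. Sznajdman}: {\it A Brian\c con--Skoda type result for a
non-reduced analytic space}, arXiv:1001.0322.

\end{thebibliography}

\end{document}
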